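\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\np}{\nabla^{\parallel}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bounded Ricci Curvature and the Bochner Formula\\ on Path Space: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haslhofer and Naber found a Bochner formula for martingales on the path space of a Riemannian manifold, and showed that each of five resulting inequalities is equivalent to a two-sided Ricci bound. We give a short proof, based on one linear equation. A scaling argument recovers both Ricci bounds at once, from a single base point and without short-time expansions. The accompanying gradient and Hessian estimates all follow from one Gronwall inequality.
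\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the main result of Haslhofer and Naber \cite{HN}: the Bochner formula for martingales, together with the characterization of bounded Ricci curvature by Bochner inequalities. We use only textbook facts about Brownian motion and the heat flow, and no previous result on path space.

\subsection{Background on Ricci Curvature and Path Space}

\noindent\textbf{One-sided and two-sided bounds.}
In the classical Bochner formula, curvature appears as $\Ric(\nabla u,\nabla u)$, with the same vector in both slots. The resulting inequalities therefore detect only lower bounds. Naber \cite{Naber} discovered that two-sided bounds are detected by estimates on the path space $PM=C([0,\infty),M)$, and that test functions depending on two times suffice. Haslhofer and Naber \cite{HN} then found the Bochner formula behind these estimates. It has since been extended to the Ricci flow \cite{Kennedy} and to the generalized Ricci flow \cite{KS}.\\

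\noindent\textbf{Earlier proofs.}
The proof in \cite{HN} starts from commutator identities on the frame bundle and develops a collection of nonlinear evolution equations. To recover the curvature bounds, it uses test functions whose Hessian vanishes at the base point and expands expectations for short times. Wang--Wu \cite{WW} simplified the proof of Naber's theorem, and Cheng--Thalmaier \cite{CT} treated pinched Ricci curvature. Their converse implications also rest on short-time expansions.

\subsection{The Bochner Formula and the Bochner Inequalities}

Let $(M^n,g)$ be complete and connected. Let $\Gamma_x$ be the Wiener measure on the space $P_xM$ of paths starting at $x$, let $W_t$ be the driving Brownian motion, and let $\np_s$ be the $s$-parallel gradient. We write $\Ric_t$ for the Ricci tensor at $\gamma(t)$, transported back to $T_xM$. As in \cite{HN}, martingales are assumed to lie in the domain of the derivatives applied to them. Precise definitions are in Section \ref{s:prelim}.

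\begin{theorem}[Bochner formula \cite{HN}]\label{t:bochner}
For every martingale $F_t$ on $P_xM$ and every $s\geq0$,
\begin{align}
d\np_sF_t&=\langle\np_t\np_sF_t,dW_t\rangle+\tfrac12\Ric_t(\np_tF_t)\,dt+\np_sF_s\,\delta_s(t)dt,\label{e:linear}\\
d|\np_sF_t|^2&=\langle\np_t|\np_sF_t|^2,dW_t\rangle+|\np_t\np_sF_t|^2dt\notag\\
&\qquad+\Ric_t(\np_tF_t,\np_sF_t)\,dt+|\np_sF_s|^2\delta_s(t)dt.\label{e:bochner}
\end{align}
\end{theorem}

From now on we abbreviate
\[
Y_t=\np_sF_t,\qquad Z_t=\np_tF_t,\qquad A_t=\np_t\np_sF_t .
\]

\begin{theorem}[Characterizations of bounded Ricci curvature \cite{HN}]\label{t:char}
The bound $-\kappa g\leq\Ric\leq\kappa g$ is equivalent to each of the following conditions, imposed on all martingales and all $s\geq0$:
\begin{enumerate}[(C1)]
\item $d|Y_t|^2\geq\langle\np_t|Y_t|^2,dW_t\rangle+|A_t|^2dt-\kappa|Y_t||Z_t|\,dt+|Y_s|^2\delta_s(t)dt$.
\item $d|Y_t|^2\geq\langle\np_t|Y_t|^2,dW_t\rangle+\frac1n|\tr A_t|^2dt-\kappa|Y_t||Z_t|\,dt+|Y_s|^2\delta_s(t)dt$.
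\item $d|Y_t|^2\geq\langle\np_t|Y_t|^2,dW_t\rangle-\kappa|Y_t||Z_t|\,dt+|Y_s|^2\delta_s(t)dt$.
\item $d|Y_t|\geq\langle\np_t|Y_t|,dW_t\rangle-\frac\kappa2|Z_t|\,dt+|Y_s|\,\delta_s(t)dt$.
\item The process $|Y_t|+\frac\kappa2\int_s^{t\vee s}|Z_r|\,dr$ is a submartingale.
\end{enumerate}
\end{theorem}

Our proof gives slightly more: the curvature bound follows as soon as one of these conditions holds for one base point $x$ and one value of $s$.\\

\noindent\textbf{Idea of the proof.}
For a cylinder function, $Y_t$ is a solution of the backward heat equation plus the gradient of a solution. This gives \eqref{e:linear}. The use of the Markov property and It\^o's formula in this step is taken from \cite{HN}. Our change is to work on $M$, where the Ricci identity replaces the frame bundle and its commutators. The inequalities (C1)--(C5) follow by applying convex functions to \eqref{e:linear}. We do not need the evolution equation for $|Y_t|$, which is singular at $Y_t=0$, or a representation theorem for submartingales.

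For the converse, note that (C3) says
\begin{equation}\label{e:drift}
|A_t|^2+\Ric_t(Y_t,Z_t)+\kappa|Y_t||Z_t|\geq0 .
\end{equation}
Adding a function of $\gamma(s)$ to $F$ translates $Y_t$ by an arbitrary vector, while $Z_t$ and $A_t$ stay the same for $t>s$. So we may put $Y_t=\pm\lambda Z_t$ and let $\lambda\to\infty$. The Hessian drops out, both bounds appear, and there is no error term to estimate.

\subsection{Applications to Gradient and Hessian Estimates}

The linear equation also gives the other new estimates of \cite{HN}. Write $\Sigma_t$ for the natural filtration, $E_t=E[\,\cdot\,|\Sigma_t]$ and $F_t=E_t[F]$. Put $\Ent(G)=E[G\ln G]-E[G]\ln E[G]$ and $k=\kappa/2$.

\begin{theorem}[Gradient and Hessian estimates \cite{HN}]\label{t:est}
Suppose $-\kappa g\leq\Ric\leq\kappa g$. Let $F$ be a cylinder function, or a limit of such as in Section \ref{ss:approx}. Except in {\rm(G1)}, assume that $F$ is $\Sigma_T$-measurable and $t\leq T$. Then
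\begin{gather}
|\np_sF_t|\leq E_t\Big[|\np_sF|+k\int_t^\infty e^{k(r-t)}|\np_rF|\,dr\Big],\tag{G1}\\
|\np_sF_t|^2\leq e^{k(T-t)}E_t\Big[|\np_sF|^2+k\int_t^Te^{k(r-t)}|\np_rF|^2dr\Big],\tag{G2}\\
E|\np_sF_s|^2+E\!\int_0^T\!|\np_t\np_sF_t|^2dt\leq e^{k(T-s)}E\Big[|\np_sF|^2+k\!\int_s^T\!e^{k(r-s)}|\np_rF|^2dr\Big].\tag{H1}
\end{gather}
Moreover, with $\mathcal E(F)=e^{kT}\int_0^T\cosh(ks)\,E|\np_sF|^2ds$,
\begin{gather}
E\big[(F-E[F])^2\big]+E\int_0^T\!\!\int_0^T|\np_t\np_sF_t|^2ds\,dt\leq\mathcal E(F),\tag{H2}\\
\Ent(F^2)+\frac12E\int_0^T\!\!\int_0^T(F^2)_t\,|\np_t\np_s\ln(F^2)_t|^2ds\,dt\leq2\,\mathcal E(F),\tag{H3}
\end{gather}
where the last integrand is read as zero if $(F^2)_t=0$. Conversely, if {\rm(G1)} or {\rm(G2)} holds at every base point, then $-\kappa g\leq\Ric\leq\kappa g$.
\end{theorem}

All five estimates come from Lemma \ref{l:gronwall}, applied with different norms. It replaces the iterated integrals, the two error estimates and the evolution equation for the log-Sobolev quantity in \cite{HN}. The starting identity \eqref{e:backward} is, for $s=t$, a form of Fang's Clark--Ocone formula \cite{Fang}. The martingale approach to log-Sobolev inequalities on path space is due to Capitaine--Hsu--Ledoux \cite{CHL}. The change of measure that we use for (H3) is F\"ollmer's, and was applied to the Gaussian log-Sobolev inequality and its deficit in \cite{Lehec,ELS}.\\

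Section \ref{s:prelim} collects definitions and standard facts. Theorem \ref{t:bochner} is proved in Section \ref{s:bochner}, and Theorem \ref{t:char} in Section \ref{s:char}. Section \ref{s:est}, which is not needed for these two theorems, proves Theorem \ref{t:est}.

\section{Preliminaries}\label{s:prelim}

\subsection{Brownian motion and heat flow}

Let $X_t(\gamma)=\gamma(t)$ and let $P_t:T_{X_t}M\to T_xM$ be stochastic parallel transport. The antidevelopment $W_t$ of $X_t$ is a Brownian motion in $T_xM$. As in \cite{HN}, $\Gamma_x$ is taken to be a probability measure on $P_xM$, so that $X_t$ does not explode. This is automatic under a lower Ricci bound; see also Remark \ref{r:explosion}.

For a time-dependent tensor field $V$, we denote by $P_tV$ the value $V(t,X_t)$ transported to $x$. For smooth $V$ and smooth functions $u$ we have It\^o's formula and the Ricci identity (see \cite{Hsu}):
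\begin{align}
d(P_tV)&=(P_t\nabla V)\,dW_t+P_t(\partial_t+\tfrac12\Delta)V\,dt,\label{e:ito}\\
\Delta\nabla u&=\nabla\Delta u+\Ric(\nabla u).\label{e:ricci}
\end{align}

The heat flow $H_t=e^{t\Delta/2}$ has a positive kernel. For $f\in C_c^\infty$, the function $H_tf$ is smooth up to $t=0$ and depends smoothly on any additional variables of $f$. If $\Ric\geq-\kappa g$, then $|\nabla H_tf|\leq e^{\kappa t/2}\sup|\nabla f|$, see \cite[Theorem 2.3.1]{Wang}. We use this last fact only to know that $\nabla H_tf$ is bounded when $M$ is noncompact.

\subsection{Cylinder functions and parallel derivatives}

A \emph{cylinder function} is a finite sum of functions $F=f(X_{t_1},\dots,X_{t_N})$, where $0\leq t_1<\dots<t_N$ and $f\in C_c^\infty(M^N)$. Constants are allowed. For any smooth $f$, the parallel gradient is
\[
\np_sF=\sum_{t_i\geq s}P_{t_i}\nabla^{(i)}f .
\]

Put $t_0=0$. By the Markov property, on $[t_m,t_{m+1}]$ the martingale $F_t=E_t[F]$ equals $u(t,X_t)$, where
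\[
u(t,\cdot)=H_{t_{m+1}-t}\big[f_{m+1}(X_{t_1},\dots,X_{t_m},\cdot)\big].
\]
Here $f_N=f$, and $f_m(y_1,\dots,y_m)=H_{t_{m+1}-t_m}[f_{m+1}(y_1,\dots,y_m,\cdot)](y_m)$ lies in $C_c^\infty(M^m)$. For $t\geq t_N$ we take $m=N$ and $u\equiv F$.

We regard $X_{t_1},\dots,X_{t_m}$ as frozen parameters of $u$. Differentiating in them gives a $T_xM$-valued function of time and space,
\[
w=\sum_{i\leq m,\ t_i\geq s}P_{t_i}\nabla^{(i)}u .
\]
For $t\geq s$ in $(t_m,t_{m+1}]$, the parallel derivatives of $F_t$ are then
\begin{equation}\label{e:YZA}
Y_t=w(t,X_t)+P_t\nabla u,\qquad Z_t=P_t\nabla u,\qquad A_t=P_t\nabla w+P_t\nabla^2u .
\end{equation}
The last formula is the meaning of the Hessian in \cite{HN}: the outer derivative $\np_t$ is the covariant derivative in the current point $X_t$. The two expressions for $F_{t_m}$ are the same function $f_m$, so by the chain rule $Y_t$ is continuous on $[s,\infty)$. The function $w$ is bounded, since $\nabla^{(i)}$ commutes with the heat flow in the last variable. Hence $Y$ and $Z$ are bounded if $\Ric$ is bounded below.

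For $t<s$ we have $Y_t=0$ and $A_t=0$. The $\delta$-terms only record the jump at $t=s$, so we work on $t\geq s$ and omit them. The stochastic terms are given by the chain rule,
\[
\langle\np_tY_t,dW_t\rangle=A_t\,dW_t,\qquad
\langle\np_t\Phi(Y_t),dW_t\rangle=\langle\nabla\Phi(Y_t),A_t\,dW_t\rangle,
\]
with the convention $\nabla|y|=0$ at $y=0$. An inequality $dS\geq dS'$ means that $S-S'$ is nondecreasing.

\subsection{General martingales}

Theorems \ref{t:bochner} and \ref{t:char} concern bounded time intervals, so fix $T\geq s$. As in \cite{HN}, derivatives of general martingales are defined by approximation. We say that $F_t$ is \emph{in the domain}, with derivatives $Y,Z,A$, if there are cylinder functions $F^j$ such that, for each $t\leq T$,
\begin{equation}\label{e:domain}
E\Big[|F^j_T-F_T|^2+|Y^j_t-Y_t|^2+\int_0^T\big(|Z^j_r-Z_r|^2+|A^j_r-A_r|^2\big)\,dr\Big]\to0 .
\end{equation}
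Our results hold for every such limit, so the question of closability plays no role. Under a two-sided Ricci bound it is enough that $F_T$ lies in the domain of $\np_s$, see Remark \ref{r:domain}.

\section{The linear equation and the Bochner formula}\label{s:bochner}

\begin{proof}[Proof of Theorem \ref{t:bochner}]
First let $F=f(X_{t_1},\dots,X_{t_N})$. Differentiate the equation $(\partial_t+\frac12\Delta)u=0$ in the frozen parameters and, using \eqref{e:ricci}, in space:
\[
(\partial_t+\tfrac12\Delta)w=0,\qquad(\partial_t+\tfrac12\Delta)\nabla u=\tfrac12\Ric(\nabla u).
\]
The frozen data are $\Sigma_{t_m}$-measurable, so \eqref{e:ito} applies to $u$, $w$ and $\nabla u$ on each interval. By \eqref{e:YZA} it gives
\begin{equation}\label{e:key}
dF_t=\langle Z_t,dW_t\rangle,\qquad dY_t=A_t\,dW_t+\tfrac12\Ric_t(Z_t)\,dt .
\end{equation}
By continuity, these equations hold for all $t\geq0$ and all $t\geq s$, respectively.

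They are linear, so they pass to sums. In integrated form they also pass to the limit \eqref{e:domain}. Indeed, the stochastic integrals converge by the It\^o isometry, and the drift converges in probability because $\sup_{t\leq T}|\Ric_t|$ is finite on each path. Taking the continuous version of $Y$, we obtain \eqref{e:linear}. Finally,
\[
d|Y_t|^2=2\langle Y_t,dY_t\rangle+|A_t|^2dt=2\langle Y_t,A_t\,dW_t\rangle+\big(|A_t|^2+\Ric_t(Y_t,Z_t)\big)\,dt,
\]
which is \eqref{e:bochner}.
\end{proof}

\begin{corollary}\label{c:L2}
If $|\Ric|\leq\kappa$, then $E\big[|Y_t|^2+\int_0^T(|Z_r|^2+|A_r|^2)\,dr\big]<\infty$ for $t\leq T$.
\end{corollary}

\begin{proof}
For cylinder functions $Y$ and $Z$ are bounded, hence so is $\int_s^tA_r\,dW_r$ by \eqref{e:key}. Its quadratic variation is therefore integrable. The general case follows from \eqref{e:domain}.
\end{proof}

\begin{remark}\label{r:domain}
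Let $|\Ric|\leq\kappa$, and suppose only that $F^j_T$ and $\np_sF^j_T$ converge in $L^2$. By the It\^o isometry and the first equation in \eqref{e:key}, $Z^j$ converges in $L^2$. By the second equation, so does $Y^j_s+\int_s^TA^j_r\,dW_r$. The isometry now shows that $Y^j_s$ and $A^j$ converge, and hence so does $Y^j_t$. Thus \eqref{e:domain} holds automatically.
\end{remark}

\section{Characterizations of bounded Ricci curvature}\label{s:char}

In this section we prove Theorem \ref{t:char}.

\subsection{Proof that the Ricci bound implies (C1)--(C5)}

Since $\Ric_t(Y_t,Z_t)\geq-\kappa|Y_t||Z_t|$ and $|A_t|^2\geq\frac1n|\tr A_t|^2\geq0$, formula \eqref{e:bochner} gives (C1), and (C1)$\Rightarrow$(C2)$\Rightarrow$(C3).

As in the proof of Kato's inequality, let $\Phi_\eps(y)=\sqrt{|y|^2+\eps}$. This function is convex and $|\nabla\Phi_\eps|\leq1$, so \eqref{e:key} gives
\[
d\Phi_\eps(Y_t)\geq\langle\nabla\Phi_\eps(Y_t),A_t\,dW_t\rangle-\tfrac\kappa2|Z_t|\,dt .
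\]
Letting $\eps\to0$ yields (C4), by dominated convergence for stochastic integrals. By Corollary \ref{c:L2}, all terms in (C4) are integrable and the stochastic integral is a martingale. This proves (C5).

\subsection{Proof that (C4) and (C5) each imply (C3)}

Under either condition, $S_t=|Y_t|+\frac\kappa2\int_s^t|Z_r|\,dr$ is the sum of a continuous local martingale and a nondecreasing process. The same is then true of $|Y_t|^2+\kappa\int_s^t|Y_r||Z_r|\,dr$, whose differential is $2|Y_t|\,dS_t+d[S,S]_t$. Its local martingale part is given by \eqref{e:bochner}, and (C3) follows.

\subsection{Proof that (C3) implies the Ricci bound}\label{ss:converse}

Fix $x$, $s$ and any $T>s$. For $f,\phi\in C_c^\infty(M)$ let $F=\phi(X_s)+f(X_T)$. For $s<t\leq T$,
\[
Z_t=P_t\nabla H_{T-t}f,\qquad A_t=P_t\nabla^2H_{T-t}f,\qquad Y_t=Z_t+P_s\nabla\phi .
\]
By (C3) and \eqref{e:bochner}, almost surely \eqref{e:drift} holds for almost every $t\in(s,T)$, and by continuity at $t=T$.

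Let $\phi$ run through a countable family whose gradients are dense in every tangent space, such as the rational combinations of countably many cut-off coordinate functions. Then $Y_T$ runs through a dense subset of $T_xM$, while $Z_T$ and $A_T$ do not change. Hence, almost surely, at the point $X_T$,
\[
|\nabla^2f|^2+\Ric(v,\nabla f)+\kappa|v||\nabla f|\geq0\qquad\text{for all }v\in T_{X_T}M .
\]
Take $v=\pm\lambda\nabla f$ and let $\lambda\to\infty$ to get $|\Ric(\nabla f,\nabla f)|\leq\kappa|\nabla f|^2$ at $X_T$. Since $X_T$ has a positive density, this inequality holds on all of $M$. As $f$ is arbitrary, Theorem \ref{t:char} is proved. \qed

\begin{remark}\label{r:explosion}
The converse does not depend on non-explosion. If $X_t$ may explode, let $f$ and $\phi$ vanish at the cemetery point and let $H_t$ be the minimal heat flow. Then \eqref{e:key} holds up to the explosion time, and the argument above applies to the paths that survive past time $T$.
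\end{remark}

\section{Gradient and Hessian estimates}\label{s:est}

We turn to Theorem \ref{t:est}. Until Section \ref{ss:Gconverse} we assume $|\Ric|\leq\kappa=2k$.

\begin{lemma}\label{l:gronwall}
Let $\|\cdot\|$ be the norm of $L^p(\mu)$, where $p\geq1$ and $\mu\ll\Gamma_x$ is finite. Let $z_r,\xi_r$ be bounded $T_xM$-valued processes and put $I_r=\frac12\int_r^T\Ric_q(z_q)\,dq$. If $\|z_r\|\leq\|\xi_r-I_r\|$ for $t\leq r\leq T$, then for $s\leq t$,
\begin{align}
\|\xi_s-I_t\|&\leq\|\xi_s\|+k\int_t^Te^{k(r-t)}\|\xi_r\|\,dr,\label{e:gr1}\\
\|\xi_s-I_t\|^2&\leq e^{k(T-t)}\Big(\|\xi_s\|^2+k\int_t^Te^{k(r-t)}\|\xi_r\|^2dr\Big).\label{e:gr2}
\end{align}
\end{lemma}

\begin{proof}
Let $b(r)=k\int_r^T\|z_q\|\,dq$. Then $\|I_r\|\leq b(r)$, so $-b'\leq k\|\xi_r\|+kb$. Since $b(T)=0$, we get $b(t)\leq k\int_t^Te^{k(r-t)}\|\xi_r\|\,dr$, which proves \eqref{e:gr1}. The weights in \eqref{e:gr1} have total mass $e^{k(T-t)}$, so Cauchy--Schwarz gives \eqref{e:gr2}.
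\end{proof}

\subsection{Proof of (G1), (G2), (H1) and (H2)}

Let $F$ be a cylinder function with times in $[0,T]$. We may assume $s\leq t\leq T$. Take $z_r=Z_r$ and $\xi_r=\np_rF$. By \eqref{e:key}, $\xi_s-I_t=Y_t+\int_t^TA_r\,dW_r$. Corollary \ref{c:L2} therefore gives
\begin{equation}\label{e:backward}
\np_sF_t=E_t[\xi_s-I_t],\qquad E|Z_s|^2+E\int_s^T|A_r|^2dr=E|\xi_s-I_s|^2 .
\end{equation}

Let $\mu=1_\Omega\,\Gamma_x$ with $\Omega\in\Sigma_t$. For $r\geq t$ the operator $E_r$ is a contraction of $L^p(\mu)$. By the first identity in \eqref{e:backward}, the lemma applies and $\|\np_sF_t\|\leq\|\xi_s-I_t\|$. As $\Omega$ is arbitrary, \eqref{e:gr1} with $p=1$ gives (G1), and \eqref{e:gr2} with $p=2$ gives (G2).

The second identity and \eqref{e:gr2}, with $\mu=\Gamma_x$, $p=2$ and $t=s$, give (H1). Now integrate (H1) over $s\in[0,T]$. On the left, $\int_0^TE|Z_s|^2ds$ is the variance of $F$ by \eqref{e:key}. On the right, the coefficient of $E|\np_rF|^2$ is
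\[
e^{k(T-r)}+k\int_0^re^{k(T+r-2s)}ds=e^{kT}\cosh(kr).
\]
This proves (H2).

\subsection{Proof of (H3)}

We apply the same argument to $\ln G_t$, where $G=F^2+\eps$, under the measure $\mu=G\,\Gamma_x$. If $Y,Z,A$ are the derivatives of $G_t$, then those of $\ln G_t$ are
\[
y_t=Y_t/G_t,\qquad z_t=Z_t/G_t,\qquad a_t=A_t/G_t-y_t\otimes z_t .
\]
Put $J_t=\frac12\int_s^t\Ric_r(z_r)\,dr$. By \eqref{e:key},
\[
d\big(G_t(y_t-J_t)\big)=A_t\,dW_t-J_t\,dG_t .
\]
So the bounded process $y_t-J_t$ is a $\mu$-martingale on $[s,T]$. It starts at $z_s$ and ends at $\xi_s-I_s$, where $\xi_s=\np_s\ln G$. Its $dW_t$-coefficient is $a_t$, so its quadratic variation is $\int|a_t|^2dt$, also under the equivalent measure $\mu$. In the norm of $L^2(\mu)$ we thus have, for every $s\leq T$,
\[
\|z_s\|^2+\int_s^T\|a_t\|^2dt=\|\xi_s-I_s\|^2 .
\]
In particular the lemma applies. Integrating \eqref{e:gr2} as before, we obtain
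\[
\int_0^T\|z_s\|^2ds+\int_0^T\!\!\int_s^T\|a_t\|^2dt\,ds\leq e^{kT}\int_0^T\cosh(ks)\|\xi_s\|^2ds .
\]
By It\^o's formula for $G_t\ln G_t$, the first term equals $2\,\Ent(G)$. Moreover, $\|a_t\|^2=E[G_t|a_t|^2]$ and $\|\xi_s\|^2\leq4E|\np_sF|^2$. Letting $\eps\to0$ gives (H3) by Fatou's lemma.

\subsection{Passage to limits of cylinder functions}\label{ss:approx}

Let $F$ be the limit of cylinder functions $F^j$ with times in $[0,T]$, in the norm whose square is $E[F^2+|\np_sF|^2+\int_0^T|\np_rF|^2dr]$. For (H2) and (H3) the middle term is omitted. For (G1) one may instead allow arbitrary times and use the $L^2$-norm plus the expectation of the right hand side.

Applying (G1), (G2), (H1) or (H2) to $F^j-F^l$ shows that the derivatives on the left converge, so these estimates persist in the limit.

For (H3), let $Y^j,Z^j,A^j$ be the derivatives of the martingale induced by $G^j=(F^j)^2$. Both $G^j$ and $\np_sG^j$ converge in $L^1(ds\,d\Gamma_x)$. Apply \eqref{e:backward} and \eqref{e:gr1} with $p=1$ to $G^j-G^l$. It follows that $Z^j_s$ and $\int_s^TA^j_t\,dW_t$ converge in $L^1(ds\,d\Gamma_x)$ as well. If continuous martingales tend to zero in $L^1$, their quadratic variations tend to zero in probability. Hence $A^j$ converges in measure, and so do $G^j_t$, $Y^j$ and $Z^j$. Fatou's lemma gives (H3) for $F$.

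\subsection{Proof of the converse for (G1) and (G2)}\label{ss:Gconverse}

Here we follow the test function argument of \cite{Naber,WW}. By Cauchy--Schwarz, (G1) implies (G2). Given $v,v'\in T_xM$, choose $f,\phi\in C_c^\infty(M)$ with $\nabla f(x)=v$, $\nabla^2f(x)=0$ and $\nabla\phi(x)=v'-v$. For $F=\phi(X_0)+f(X_T)$ and $s=t=0$, (G2) reads
\[
|\nabla\phi(x)+\nabla H_Tf(x)|^2\leq e^{kT}E\big[|\nabla\phi(x)+P_T\nabla f|^2+(e^{kT}-1)|P_T\nabla f|^2\big].
\]
The two sides agree at $T=0$. We compare their derivatives there, using the heat equation on the left and \eqref{e:ito} for the compactly supported field $\nabla f$ on the right:
\[
\langle v',\nabla\Delta f\rangle\leq\langle v',\Delta\nabla f\rangle+k|v'|^2+k|v|^2 .
\]
By \eqref{e:ricci}, the choices $v'=\pm v$ give $|\Ric(v,v)|\leq\kappa|v|^2$. This completes the proof of Theorem \ref{t:est}. \qed

\end{document}
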